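\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of a Polylogarithmic Bound for Nested Cycles without Geometric Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s asked how many edges a graph needs in order to contain edge-disjoint cycles that are nested and have compatible cyclic orders. Xu, Zeng and Zhang showed that $O_k\bigl(n(\log n)^{k-1}(\log\log n)^{k-3}\bigr)$ edges force $k\ge 3$ such cycles in an $n$-vertex graph. We give a short elementary proof of a slightly stronger statement: for all $k\ge 1$ and $n\ge 2$, every $n$-vertex graph with at least
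\[
        32\,n\,(2\log_2 n)^{k-1}
\]
edges contains $k$ nested cycles without geometric crossings. The proof uses only a random vertex colouring and the Moore bound. It needs no expanders and no linkedness theorem.
\end{abstract}

\section{Introduction}

Many questions in extremal graph theory ask how dense a graph must be to contain several cycles in a given relative position. For vertex-disjoint cycles, the model result is the theorem of Corr\'adi and Hajnal \cite{CH63}. Erd\H{o}s \cite{Erd76} raised questions of the opposite kind in 1975, in which the cycles share vertices but not edges. One of them asks for two edge-disjoint cycles such that the vertex set of one contains that of the other. A linear number of edges is enough, as Bollob\'as \cite{Bol78} showed, and Chen, Erd\H{o}s and Staton \cite{CES96} obtained the same conclusion for a chain of any fixed number of cycles.

In the geometric form of the question, each cycle must also pass through the vertices of the next smaller cycle in their own cyclic order. Let $f_k(n)$ be the least number of edges that forces $k$ such \emph{nested cycles without geometric crossings} in every $n$-vertex graph. Gil Fern\'andez, Kim, Kim and Liu \cite{GKKL22} proved that $f_2(n)=O(n)$ and asked about larger $k$. The first bound valid for every $k$ is the following.

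\begin{theorem}[Xu, Zeng and Zhang \cite{XZZ26}]\label{thm:xzz}
For every integer $k\ge 3$ there exist $c_k>0$ and $n_k$ such that
\[
        f_k(n)\le c_k\, n(\log n)^{k-1}(\log\log n)^{k-3}
        \qquad\text{for all } n\ge n_k.
\]
\end{theorem}

Stronger bounds are now known. Dragani\'c \cite{Dra26} proved that $f_k(n)\le n\,2^{O_k(\log^* n)}$, and Ai, Gutin and Hao \cite{AGH26} proved the optimal estimate $f_k(n)=O_k(n)$. All three proofs pass to a sublinear expander and then use further tools. The proof in \cite{XZZ26} combines the robust expanders of \cite{ABSZZ25} with the linkedness theorem of Bollob\'as and Thomason \cite{BT96}. The proof in \cite{Dra26} uses hybrid expanders and Friedman--Pippenger tree embeddings. The proof in \cite{AGH26} uses tree embeddings, a separator theorem and rooted clique minors.

The purpose of this paper is to show that Theorem~\ref{thm:xzz} can be proved from first principles in about a page. We do not recover the bounds of \cite{Dra26,AGH26}. We do, however, remove the factor $(\log\log n)^{k-3}$ and obtain explicit constants.

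\begin{theorem}\label{thm:main}
Let $k\ge 1$ and $n\ge 2$ be integers, and let $t:=\lfloor 2\log_2 n\rfloor$. Every $n$-vertex graph with at least $32nt^{k-1}$ edges contains $k$ nested cycles without geometric crossings, each of length at most $t^k$.
\end{theorem}

Since $t\le 3\log n$, and $\log\log n\ge 1$ for $n\ge 16$, this gives Theorem~\ref{thm:xzz} with $c_k=32\cdot 3^{k-1}$ and $n_k=16$.

Here is the idea of the proof. As in \cite{XZZ26}, we begin with a short cycle and repeatedly \emph{wrap} the current cycle, replacing each of its edges by a short path. The difficulty is to keep these paths disjoint from one another and from the cycle. To wrap a cycle of length at most $\ell$, we colour the vertices at random with $4\ell$ colours. The Moore bound shows that all but $O(\ell n)$ edges can be bypassed by a short path through any one of more than half of the colour classes. We set the exceptional edges aside \emph{before} finding the inner cycles. Each edge of the cycle to be wrapped can then be given a colour of its own that does not occur on the cycle, and disjointness is automatic.

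The sampling step has close predecessors in other problems. Kupavskii, Polyanskii, Tomon and Zakharov \cite[Section~3.1]{KPTZ22} showed that the ends of all but a linear number of edges are likely to be joined through a random vertex set. They used this to attach disjoint pieces around a cycle when finding triangulated tori in hypergraphs. Our Lemma~\ref{lem:connections} follows their counting argument, with the Moore bound in place of Mader's theorem so that the paths are short. Random vertex sampling combined with a girth bound is also the method of Bodwin and Patel \cite{BP19} for fault-tolerant spanners, where sampling had earlier been used by Dinitz and Krauthgamer \cite{DK11}. Our contribution is to turn these ideas into a wrapping lemma that can be iterated. No result from these papers is assumed below.

\section{Preliminaries}

\subsection{Basic notation}

Graphs are finite and simple, and $\log$ without a subscript is the natural logarithm. We write $e(G)$ for the number of edges of $G$, $|C|$ for the length of a cycle $C$, and $[m]$ for $\{1,\ldots,m\}$. For $B\subseteq E(G)$, the graph $G-B$ has vertex set $V(G)$ and edge set $E(G)\setminus B$. Vertex colourings need not be proper. For the rest of the paper we fix an integer $n\ge 2$ and put
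\[
        t:=\lfloor 2\log_2 n\rfloor\ge 2.
\]

\subsection{Nested cycles}

Cycles $C_1,\ldots,C_k$ are \emph{nested without geometric crossings} if they are pairwise edge-disjoint and, for each $i<k$, the cycle $C_i$ visits all vertices of $C_{i+1}$ in the cyclic order of $C_{i+1}$, up to reversal. In particular $V(C_k)\subseteq\cdots\subseteq V(C_1)$, so $C_1$ is the longest. For $k=1$ this is just a cycle.

We say that a cycle $C^+$ \emph{wraps} a cycle $C$ if $C^+$ visits all vertices of $C$ in the cyclic order of $C$, and every edge of $C^+$ has an end outside $V(C)$.

\subsection{The Moore bound}

We include the usual proof of the following standard fact.

\begin{lemma}[Moore bound]\label{lem:moore}
A graph with $N\le n$ vertices and more than $2N$ edges contains a cycle of length at most $t$.
\end{lemma}

\begin{proof}
Delete vertices of degree at most $2$, one at a time, for as long as possible. At most $2N$ edges are lost, so a non-empty subgraph of minimum degree at least $3$ remains. Let $g$ be its girth and let $r:=\lceil g/2\rceil-1\ge 1$. Since $2r<g$, the paths of length at most $r$ starting at a fixed vertex of this subgraph end at distinct vertices. At least $3\cdot 2^{j-1}$ of them have length $j$, for each $j\in[r]$. Hence $n\ge 1+3(2^r-1)\ge 2^{r+1}\ge 2^{g/2}$, and so $g\le t$.
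\end{proof}

\section{Monochromatic short connections}

\begin{definition}\label{def:available}
Let the vertices of a graph $G$ be coloured. A colour $i$ is \emph{available} for an edge $uv$ if $G$ contains a $u$--$v$ path of length at least $2$ and at most $t$ whose internal vertices all have colour $i$.
\end{definition}

The point of this definition is that it does not involve the colours of $u$ and $v$.

\begin{lemma}[Monochromatic short connections]\label{lem:connections}
Let $G$ be an $n$-vertex graph and let $m$ be a positive integer. There is a colouring $V(G)\to[m]$ in which at most $2m^2n$ pairs $(e,i)\in E(G)\times[m]$ are such that $i$ is unavailable for $e$.
\end{lemma}

\begin{proof}
Colour the vertices independently and uniformly at random, and let $X$ be the number of such pairs. Let $V_i$ be the set of vertices of colour $i$. Let $G_i$ be the graph on $V_i$ formed by those edges of $G[V_i]$ for which $i$ is unavailable.

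The graph $G_i$ has no cycle of length at most $t$. Indeed, if $e$ were an edge of such a cycle, the rest of the cycle would show that $i$ is available for $e$. Lemma~\ref{lem:moore} therefore gives $e(G_i)\le 2|V_i|$, so $\sum_i e(G_i)\le 2n$ for every colouring.

Whether $i$ is available for an edge $uv$ depends only on the colours of the vertices other than $u$ and $v$. It is thus independent of the event $u,v\in V_i$, and
\[
        \Pr\bigl(uv\in E(G_i)\bigr)=\frac1{m^2}\Pr(i\text{ is unavailable for }uv).
\]
Summing over all edges $uv$ and all colours $i$, we obtain
\[
        \frac{\mathbb E X}{m^2}=\mathbb E\sum_{i=1}^m e(G_i)\le 2n.
\]
Hence some colouring has $X\le 2m^2n$.
\end{proof}

\section{The wrapping lemma}

In the next lemma, one set of deleted edges serves all short cycles at once. This allows us to find the inner cycles after the deletion.

\begin{lemma}[Wrapping]\label{lem:wrapping}
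Let $G$ be an $n$-vertex graph and let $\ell$ be a positive integer. There is a set $B$ of at most $16\ell n$ edges such that every cycle of length at most $\ell$ in $G-B$ is wrapped by a cycle of length at most $t\ell$ in $G$.
\end{lemma}

\begin{proof}
Take the colouring of $G$ given by Lemma~\ref{lem:connections} with $m=4\ell$. Let $B$ be the set of edges for which at least $2\ell$ colours are unavailable. Then
\[
        |B|\le \frac{2(4\ell)^2n}{2\ell}=16\ell n,
\]
and every edge outside $B$ has more than $2\ell$ available colours.

Let $C$ be a cycle of length at most $\ell$ in $G-B$. Go through its edges in turn, and give each an available colour that neither occurs on $V(C)$ nor has been given to an earlier edge. This is possible because fewer than $2\ell$ colours are excluded at each step. Now replace each edge of $C$ by a path of $G$ as in Definition~\ref{def:available}, in the colour given to that edge.

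By the choice of colours, the interiors of these paths are disjoint from one another and from $V(C)$. The paths therefore form a cycle $C^+$ of length at most $t\ell$ that visits $V(C)$ in the cyclic order of $C$. Each path has length at least $2$, so every edge of $C^+$ has an end outside $V(C)$. Thus $C^+$ wraps $C$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $k$. The case $k=1$ follows from Lemma~\ref{lem:moore}.

Let $k\ge 2$, and let $G$ be an $n$-vertex graph with at least $32nt^{k-1}$ edges. Take the set $B$ given by Lemma~\ref{lem:wrapping} with $\ell=t^{k-1}$. Since $t\ge 2$,
\[
        e(G-B)\ge 32nt^{k-1}-16nt^{k-1}\ge 32nt^{k-2}.
\]
By induction, $G-B$ contains nested cycles $C_2,\ldots,C_k$ without geometric crossings, each of length at most $t^{k-1}$. By the choice of $B$, some cycle $C_1$ of $G$ of length at most $t^k$ wraps $C_2$.

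The cycle $C_1$ visits the vertices of $C_2$ in the required order. Every edge of $C_1$ has an end outside $V(C_2)$, whereas every edge of $C_2,\ldots,C_k$ has both ends in $V(C_2)$. Hence $C_1$ shares no edge with the other cycles, and $C_1,\ldots,C_k$ are nested without geometric crossings.
\end{proof}

\end{document}
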